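\documentclass[prd,aps,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\begin{document}
\title{Causal and stable sectors of Maxwell electrodynamics \\ with general \textit{CPT}-even dimension-6 terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which \textit{CPT}-even dimension-6 modifications of Maxwell's electrodynamics are causal and stable, allowing all 126 coefficients of the nonminimal Standard-Model Extension at once. The causal and stable theories span a subspace of dimension exactly 29. It consists of an anisotropic Lee-Wick term and a term $R^{\kappa\lambda\mu\nu}F_{\kappa\lambda}\square F_{\mu\nu}$. On this subspace we obtain the exact propagator and a necessary and sufficient test, and we describe the interior of the allowed region by three inequalities at real momenta. Every allowed theory except Maxwell's has a massive ghost. The photon itself keeps a positive residue at all energies only in the ten-parameter anisotropic Podolsky family. For the two dimension-6 models of Casana \textit{et al.}, we solve the causality problem in closed form for an arbitrary background tensor and settle the unitarity question that was left open.
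\end{abstract}

\maketitle

\section{Introduction}

The Standard-Model Extension (SME) describes departures from Lorentz symmetry by constant background tensors contracted with the ordinary fields \cite{CK}. Its nonminimal photon sector was classified by Kosteleck\'y and Mewes \cite{KM}. The lowest \textit{CPT}-even operators with additional derivatives have mass dimension 6 and carry 126 independent coefficients. One combination is Lorentz invariant and gives the electrodynamics of Podolsky and of Lee and Wick \cite{Podolsky,LeeWick}. For one sign of its coefficient that theory is causal and has real frequencies, although its massive mode is a ghost. Without Lorentz symmetry, even causality and stability require a separate analysis \cite{KL}. Such questions have been studied for individual operators of dimension 5 \cite{Reyes,Ferreira} and dimension 6 \cite{Schreck,Cordeiro}.

The closest earlier work is that of Casana, Ferreira, Lisboa-Santos, dos Santos, and Schreck \cite{Casana}. They coupled a symmetric tensor $D_{\mu\nu}$ to anisotropic Podolsky and Lee-Wick terms, computed the propagator for $D_{\mu\nu}$ built from two vectors, and examined group and front velocities for a list of configurations. For the Podolsky-type term they also gave the dispersion equation and a formal transverse propagator for general $D_{\mu\nu}$. Some configurations passed their tests and others failed, but no general rule was found. Unitarity for a general background and a nonzero Podolsky parameter was posed as an open problem.

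A separate line of research uses the analyticity of retarded Green's functions at complex momenta \cite{Heller,Media,Hui,CMM,PS}. Heller \textit{et al.} showed that an analytic dispersion branch whose low-energy speed is that of light can have no higher-order corrections \cite{Heller}. Sharp bounds for slower branches have been obtained recently \cite{CMM,PS}. These bounds are necessary conditions on one branch at a time. Our first step adapts the observation of Ref.~\cite{Heller} to the matrix problem of a gauge field. The remaining steps treat the massive modes and establish sufficiency.

In the present work we study the whole \textit{CPT}-even dimension-6 sector. We show that causality and stability reduce its 126 coefficients to 29, and that no further linear reduction is possible. We give a test that decides every remaining case, and explicit inequalities that describe the allowed region up to a set of lower dimension. Requiring a positive photon residue at all energies leaves a ten-parameter family, which we determine completely. Requiring the absence of all ghosts leaves only Maxwell's theory. Finally, we classify both models of Ref.~\cite{Casana} for arbitrary $D_{\mu\nu}$ and arbitrary signs of the couplings. As in that reference, the Lagrangian is treated as exact, and causality refers to the light cone of the Maxwell term. We set $\hbar=c=1$ and use the signature $(+,-,-,-)$.

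\section{Maxwell electrodynamics with general dimension-6 terms}
\label{sec:setup}

Including a gauge-fixing term, the Lagrangian under consideration is \cite{KM}
\begin{equation}
\mathcal{L}=-\frac14F_{\mu\nu}F^{\mu\nu}
-\frac14F_{\kappa\lambda}(k_F^{(6)})^{\kappa\lambda\mu\nu\alpha\beta}\partial_\alpha\partial_\beta F_{\mu\nu}
+\frac{1}{2\xi}(\partial_\mu A^\mu)^2\,.
\label{Lgen}
\end{equation}
Up to a total derivative it equals $\frac12A^\mu O_{\mu\nu}A^\nu$, where in momentum space
\begin{equation}
O_{\mu\nu}=-P_{\mu\nu}+Q_{\mu\nu}(p)+\frac1\xi p_\mu p_\nu\,,\qquad
P_{\mu\nu}=p^2g_{\mu\nu}-p_\mu p_\nu=p^2\Theta_{\mu\nu}\,.
\end{equation}
The matrix $Q(p)$ is symmetric, its entries are real homogeneous quartic polynomials, and $Q(p)p=0$. We identify a theory with its $Q$.

Symmetric tensors are also regarded as linear maps. For a constant tensor $X$ we write $X[p]=X_{\mu\nu}p^\mu p^\nu$, and $p^\perp$ is the space of vectors orthogonal to $p$. The letter $q$ always denotes a real nonzero null vector, and $u$ a vector in the open forward cone $V_+$.

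We call a theory \emph{admissible} if it has a Green's function that is supported in the closed forward light cone and is a tempered distribution. The first requirement is causality. The second is stability, in the sense that exponential growth is excluded. Admissibility is equivalent to
\begin{equation}
\det O(p)\neq0\quad\text{for all }p\in\mathcal{T}=\mathbb{R}^4+\mathrm{i}V_+\,.
\label{tube}
\end{equation}
To see this, let $\delta$ be the Euclidean distance of $\mathrm{Im}\,p$ from the boundary of $V_+$. The Fourier-Laplace transforms of tempered distributions supported in the forward cone are exactly the functions holomorphic in $\mathcal{T}$ and bounded by a polynomial in $|p|$ and $1/\delta$ \cite{Laplace}. Hence Eq.~(\ref{tube}) is necessary. Conversely, let $\det O$ have degree $n$, and choose a Euclidean unit vector $v$ at which its top-degree part is nonzero. By Eq.~(\ref{tube}), all roots $z$ of $\det O(p+zv)$ obey $|z|\geq\delta$. Thus $|\det O(p)|\geq\mathrm{const}\times\delta^n$, and $O^{-1}$ has the required bound.

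Since $p^2\neq0$ in $\mathcal{T}$, Eq.~(\ref{tube}) says that every solution of $(Q-P)A=0$ with $p\in\mathcal{T}$ is pure gauge. It therefore depends neither on $\xi$ nor on the observer frame. Two classical theorems will be used repeatedly.
\begin{itemize}
\item \emph{G\r{a}rding's theorem} \cite{Garding}. Suppose that the top-degree part of a polynomial $f(p)$ has no zero in $V_+$, and that $f(p_0,\mathbf{p})$ has only real roots $p_0$ for real $\mathbf{p}$. Then $f$ has no zero in $\mathcal{T}$.
\item \emph{Rellich's theorem} \cite{Rellich}. If a monic polynomial depends analytically on one real parameter and has only real roots, then its roots can be labeled as analytic functions of that parameter.
\end{itemize}

Admissibility implies the velocity criteria of Ref.~\cite{Casana}. Frequencies are real, because one member of a complex conjugate pair would lie in $\mathcal{T}$. If a branch had $|\partial p_0/\partial\mathbf{p}|>1$, a small imaginary shift of $\mathbf{p}$ along this gradient would produce a zero in $\mathcal{T}$. Group velocities, and hence front velocities, are therefore at most 1. Conversely, suppose that the top-degree part of $\det O$ is nonzero at $(1,\mathbf{0})$. Its roots $p_0/|\mathbf{p}|$ are then the front velocities. In that case real frequencies and front velocities of modulus at most 1 imply admissibility, by G\r{a}rding's theorem.

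\section{Propagator of the admissible dimension-6 theories}
\label{sec:propagator}

We first find the tensor structure that admissibility imposes on $Q$. Fix a unit vector $\mathbf{n}$ and put $p=(\omega,k\mathbf{n})$, $\sigma=\omega+k$, and $\tau=\omega-k$. Then $p\in\mathcal{T}$ exactly when $\sigma$ and $\tau$ both have positive imaginary parts.

Denoting the direction $\mathbf{n}$ by an index $n$, gauge invariance gives $\omega Q_{0\nu}=-kQ_{n\nu}$ and $\omega^2Q_{00}=k^2Q_{nn}$. So $Q_{n\nu}$ is divisible by $\omega$, and $Q_{nn}$ by $\omega^2$. In a basis formed by two transverse vectors and $\mathbf{n}$, the spatial block of $Q-P$ is therefore
\begin{equation}
\begin{pmatrix}\sigma\tau+Q_\perp&\omega w\\ \omega w^{T}&\omega^2(1+h)\end{pmatrix}.
\label{block}
\end{equation}
The $2\times2$ matrix $Q_\perp$, the two-component column $w$, and the scalar $h$ are real homogeneous polynomials of degrees 4, 3, and 2.

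In an admissible theory this block is invertible in $\mathcal{T}$. Indeed, a vector $\mathbf{A}$ in its kernel gives a solution $A=(0,\mathbf{A})$ of the spatial field equations. The remaining equation follows from $p\cdot(Q-P)A=0$ and $\omega\neq0$, and $A$ is not pure gauge. Near the origin, the determinant of the block equals $\omega^2(1+h)\det(\sigma\tau+\Pi)$, with
\begin{equation}
\Pi(\sigma,\tau)=Q_\perp-\frac{ww^T}{1+h}\,.
\label{Pi}
\end{equation}

Suppose that $\Pi(\sigma,0)$ does not vanish identically. Its leading term is then $\sigma^m\Pi_m$, where $m\geq4$ and $\Pi_m$ is a real symmetric matrix with an eigenvalue $\mu\neq0$. Setting $\tau=\sigma^{m-1}y$ gives
\begin{equation}
\sigma^{-2m}\det(\sigma\tau+\Pi)=\det(y+\Pi_m)+\mathcal{O}(\sigma)\,,
\end{equation}
uniformly for bounded $y$. By Hurwitz's theorem there is a root $\tau=-\mu\sigma^{m-1}[1+o(1)]$ as $\sigma\to0$. Because $m-1\geq3$, there is a ray in the upper half of the $\sigma$ plane on which $-\mu\sigma^{m-1}$ has a positive imaginary part. This yields a zero in $\mathcal{T}$, a contradiction.

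Hence $\Pi(\sigma,0)=0$. The term of order $\sigma^4$ in Eq.~(\ref{Pi}), and then the term of order $\sigma^6$, give
\begin{equation}
Q_\perp(q)=0\,,\qquad w(q)=0\,,\qquad q=(1,\mathbf{n})\,.
\label{onshell}
\end{equation}
Together with gauge invariance, this shows that $Q(q)$ annihilates $q^\perp$. Thus $Q_{\mu\nu}(q)$ is proportional to $q_\mu q_\nu$ for every null $q$.

The factor of proportionality is a polynomial. To prove it, note that modulo $p^2$ every polynomial has the form $U+p_3W$, with $U$ and $W$ depending only on $p_0,p_1,p_2$. It vanishes on the real light cone only if $U=W=0$, as one sees by using both signs of $p_3$. On the cone we have $p_1^2Q_{00}=p_0^2Q_{11}$, so both parts of $Q_{00}$ are divisible by $p_0^2$. Therefore $Q_{00}(q)=-L[q]q_0^2$ for some constant symmetric tensor $L$. The matrix $Q-L[p]P$ now vanishes on the cone and is divisible by $p^2$:
\begin{equation}
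Q(p)=L[p]\,P+p^2R(p)\,.
\label{Qred}
\end{equation}
Here $R(p)$ is symmetric, quadratic in $p$, and annihilates $p$. By the dimension-4 case of the classification in Ref.~\cite{KM}, $R^{\mu\nu}(p)=R^{\mu\alpha\nu\beta}p_\alpha p_\beta$ for a tensor with the symmetries of the Riemann tensor.

The right-hand side of Eq.~(\ref{Qred}) vanishes only if $L[q]=0$ on the cone, that is, for $L=cg$ and $R(p)=-cP$. These theories therefore form a space $\mathcal{R}$ of dimension $10+20-1=29$. We have shown the following.

\medskip\noindent\textbf{Result 1.} \emph{Every admissible theory belongs to the 29-dimensional space $\mathcal{R}$. Apart from gauge fixing and total derivatives, its Lagrangian is}
\begin{equation}
\mathcal{L}=-\frac14F_{\mu\nu}F^{\mu\nu}
-\frac14L^{\alpha\beta}F_{\mu\nu}\partial_\alpha\partial_\beta F^{\mu\nu}
-\frac18R^{\kappa\lambda\mu\nu}F_{\kappa\lambda}\square F_{\mu\nu}\,.
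\label{Lred}
\end{equation}

In $\mathcal{R}$ the wave operator factorizes. Since $R(p)$ maps into $p^\perp$ and $R(p)P=p^2R(p)$,
\begin{equation}
Q-P=-(1-N)P\,,\qquad N(p)=\big(L[p]+R(p)\big)\big|_{p^\perp}\,.
\end{equation}
The map $N(p)$ acts on a three-dimensional space and is homogeneous of degree 2. Let $s_1,s_2,s_3$ be the elementary symmetric functions of its eigenvalues $\lambda_1,\lambda_2,\lambda_3$. They are polynomials in $p$, because the characteristic polynomial of the $4\times4$ matrix $R(p)$ is that of its restriction times the variable. The Cayley-Hamilton theorem gives the exact propagator $\Delta=\mathrm{i}O^{-1}$:
\begin{subequations}
\label{prop}
\begin{align}
\Delta&=-\frac{\mathrm{i}}{p^2\,\Gamma}\Big[1-s_1+s_2+(1-s_1)N+N^2\Big]\Theta+\mathrm{i}\xi\,\frac{p\otimes p}{p^4}\,,\\
\Gamma(p)&=\det(1-N)=1-s_1+s_2-s_3\,.
\end{align}
\end{subequations}

\subsection{Dispersion relations}

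The poles lie at $p^2=0$ and $\Gamma(p)=0$. A theory in $\mathcal{R}$ is admissible exactly when $\Gamma$ has no zero in $\mathcal{T}$. The set $\mathcal{C}$ of admissible theories is closed. Indeed, by Hurwitz's theorem a limit of zero-free polynomials is zero-free or identically zero, and the latter is excluded by $\Gamma(0)=1$.

For timelike $u$, the map $N(u)$ is self-adjoint on a space with a definite metric, so it is diagonalizable with real eigenvalues. A negative eigenvalue $-1/t^2$ would give a zero of $\Gamma$ at $p=\mathrm{i}tu$. In an admissible theory all eigenvalues are therefore nonnegative in $V_+$, and by continuity also on the light cone.

The number of nonzero eigenvalues cannot change inside $V_+$ either. For a real vector $v$, Rellich's theorem shows that the eigenvalues $\nu(\epsilon)$ of $N(u+\epsilon v)$ are analytic near $\epsilon=0$. Suppose that $\nu(0)=0$ but $\nu\not\equiv0$. By the open mapping theorem, $\nu$ takes a negative value $-1/t^2$ at arbitrarily small complex $\epsilon$. Then $\mathrm{i}t(u+\epsilon v)$ with $t>0$ is a zero of $\Gamma$ in $\mathcal{T}$. The rank of $N$ is thus locally constant on every segment in $V_+$, and hence constant.

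Conversely, let $N(u)$ have rank $r$ throughout $V_+$. The $s_j$ with $j>r$ then vanish identically, and the top-degree part $(-1)^rs_r$ of $\Gamma$ has no zero in $V_+$ (we set $s_0=1$). G\r{a}rding's theorem applies and gives the following test.

\medskip\noindent\textbf{Result 2.} \emph{A theory of the form (\ref{Lgen}) is admissible if and only if it lies in $\mathcal{R}$, the rank $r$ of $N(u)$ is the same for all timelike $u$, and in one frame $\Gamma(p_0,\mathbf{p})$ has only real roots $p_0$ for real $\mathbf{p}$.}

\subsection{Analysis of the admissible sector}
\label{sec:sector}

We now turn this test into inequalities. For null $q$, the map $R(q)$ annihilates $q$ and induces a symmetric $2\times2$ matrix $T_q$ on $q^\perp/q$, the plane of transverse polarizations. If $R$ were a spacetime curvature, $T_q$ would be the optical tidal matrix, up to sign. The eigenvalues of $N(q)$ are $L[q]$ and those of $L[q]+T_q$. Every admissible theory therefore obeys
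\begin{equation}
L[q]\geq0\,,\qquad Z_q\equiv L[q]+T_q\geq0\,.
\label{null}
\end{equation}
Let $\mathcal{U}\subset\mathcal{R}$ be defined by three conditions:
\begin{enumerate}
\item[(i)] $\det T_q>0$ for all null $q$.
\item[(ii)] $L[q]>0$ and $Z_q>0$ for all null $q$.
\item[(iii)] For each unit vector $\mathbf{n}$ there is an $\omega\in(-1,1)$ at which all eigenvalues of $N(\omega,\mathbf{n})$ are negative.
\end{enumerate}
We show that $\mathcal{U}$ is the interior of $\mathcal{C}$ in $\mathcal{R}$.

\subsubsection{Reality of the eigenvalues}

Assume (i). Since the sphere of null directions is connected, $T_q$ is definite with the same sign for all $q$. If $p$ is spacelike and $j\in p^\perp$ is real, null, and nonzero, the symmetries of $R$ give
\begin{equation}
j\cdot R(p)j=p\cdot R(j)p\,.
\label{pair}
\end{equation}
The right-hand side is minus the quadratic form of $T_j$, evaluated on the class of $p$ in $j^\perp/j$. It is thus nonzero, and its sign is independent of $j$.

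Suppose that $R(p)v=xv$ with nonreal $x$, and write $v=j_1+\mathrm{i}j_2$. The real vectors $j_1,j_2\in p^\perp$ are linearly independent, and self-adjointness gives $v^*\cdot v=0$. Also $v\cdot v\neq0$, because Minkowski space contains no totally null plane. After normalizing $v\cdot v=2\mathrm{i}$, both $j_1$ and $j_2$ are null and $j_1\cdot j_2=1$. Then
\begin{equation}
j_1\cdot R(p)j_1=-\mathrm{Im}\,x\,,\qquad j_2\cdot R(p)j_2=\mathrm{Im}\,x\,,
\end{equation}
which contradicts the fixed sign in Eq.~(\ref{pair}). A nontrivial Jordan block is excluded as well, since its eigenvector $j$ would be null and would satisfy $j\cdot R(p)j=0$. So (i) implies that $N(p)$ has real eigenvalues for all real $p$, and that it is diagonalizable for $p^2\neq0$. It follows from this and the compactness of the sphere that $\mathcal{U}$ is open.

\subsubsection{Sufficiency}

Take a theory in $\mathcal{U}$ and label the eigenvalues $\lambda_A(\omega)$ analytically along the line $p=(\omega,\mathbf{n})$. Each is positive at $\omega=\pm1$ by (ii), and negative in between by (iii). The nonzero polynomial $s_3=\lambda_1\lambda_2\lambda_3$ thus has at least six roots in $(-1,1)$, counted with multiplicity. Its degree in $\omega$ is at most six. Hence it has no other roots, and its leading coefficient $s_3(1,\mathbf{0})$ is nonzero.

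As $\mathbf{n}$ is arbitrary, all three eigenvalues are positive throughout $V_+$. In particular $r=3$, and $\lambda_A(\omega)\to+\infty$ as $\omega\to\pm\infty$. For $k>0$, each factor of
\begin{equation}
\Gamma(k\omega,k\mathbf{n})=\prod_{A=1}^3\big[1-k^2\lambda_A(\omega)\big]
\label{factors}
\end{equation}
therefore has at least two real zeros, which accounts for all six roots. At $\mathbf{p}=\mathbf{0}$ the roots $\pm\lambda_A(1,\mathbf{0})^{-1/2}$ are real too. Result 2 gives $\mathcal{U}\subset\mathcal{C}$.

\subsubsection{Necessity}

Now take a theory in the interior of $\mathcal{C}$, so that all nearby theories in $\mathcal{R}$ are admissible. Applying Eq.~(\ref{null}) after the replacement $L[p]\to L[p]-\epsilon p_0^2$ proves (ii).

To prove (i), suppose that $\det T_q=0$ for some future-pointing $q$. In a suitable basis of transverse and longitudinal vectors,
\begin{equation}
R^i{}_j(q)=\begin{pmatrix}t&0&b_1\\0&0&b_2\\b_1&b_2&b_3\end{pmatrix},\qquad \det R^i{}_j(q)=-tb_2^2\,.
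\end{equation}
The entries can be varied freely through the components $R^{i0j0}$. After an arbitrarily small change we may thus assume $t\neq0$ and $b_2\neq0$. We also rescale $q$ so that $L[q]=1$. With $\ell=1-L[p]$,
\begin{equation}
\Gamma=\ell^3-\rho_1\ell^2+\rho_2\ell-\rho_3\,,
\end{equation}
where the $\rho_j$ are the elementary symmetric functions of the eigenvalues of $R(p)$. Here $\rho_1(q)=t$ and $\rho_2(q)=0$. Because $R(p)$ is symmetric and annihilates $p$, its adjugate has the form $G(p)p^\mu p_\nu$. The trace and the time-time component give $\rho_3=p^2G$ and $G=\det(R^i{}_j)/p_0^2$, so $G(q)\neq0$. Consequently,
\begin{equation}
\Gamma\big((1+z)q+\epsilon u\big)=-4tz^2-2(q\cdot u)G(q)\,\epsilon+\mathcal{O}(z^3,z\epsilon,\epsilon^2)\,.
\end{equation}
For small real $\epsilon$ of the appropriate sign there is a root with $\mathrm{Im}\,z>0$. It persists when $\epsilon$ acquires a sufficiently small positive imaginary part, and the momentum then lies in $\mathcal{T}$. This contradicts admissibility.

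So $\det T_q$ never vanishes. If it were negative, the eigenspace of the positive eigenvalue of $T_{(1,\mathbf{n})}$ would define a continuous field of tangent lines on the two-sphere. No such field exists, and (i) follows.

To prove (iii), fix $\mathbf{n}$ and assume first that the three eigenvalues are distinct along the whole line $(\omega,\mathbf{n})$. The largest one, $\lambda_{\max}$, is then analytic. By (ii) and Result 2 it is positive for $|\omega|\geq1$ and tends to $+\infty$ at both ends. Suppose that its minimum were positive. For $1/k^2$ slightly below that minimum, the equation $\lambda_{\max}=1/k^2$ would have solutions near the minimum, none of them real. By Eq.~(\ref{factors}) these would be complex frequencies. Hence
\begin{equation}
\min_{|\omega|\leq1}\lambda_{\max}(\omega,\mathbf{n})\leq0\,.
\label{gap}
\end{equation}

The assumption of distinct eigenvalues holds on a dense subset of the interior. At fixed $p\neq0$, the linear map $R\mapsto R(p)$ is onto the six-dimensional space of symmetric matrices annihilating $p$. For $p^2\neq0$, diagonalizability shows that a repeated eigenvalue requires $R(p)-x\Theta$ to have rank at most one for some $x$. Such matrices form a four-dimensional family. For $p^2=0$, condition (i) shows that a repeated eigenvalue requires $T_p$ to be a multiple of the identity. Both are conditions of codimension two. Their union over the single parameter $\omega$ has codimension at least one.

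By continuity, Eq.~(\ref{gap}) holds in the whole interior of $\mathcal{C}$. Applying it after the replacement $L[p]\to L[p]+\epsilon\mathbf{p}^2$ makes the inequality strict, which is (iii).

Finally, Eq.~(\ref{tube}) and the Tarski-Seidenberg theorem show that $\mathcal{C}$ is semialgebraic, so its boundary has lower dimension than $\mathcal{R}$ \cite{BCR}. Section~\ref{sec:model} exhibits points of $\mathcal{U}$. We arrive at the following statement.

\medskip\noindent\textbf{Result 3.} \emph{The interior of the admissible set in $\mathcal{R}$ is the nonempty set defined by (i)--(iii). The other admissible theories form a set of dimension at most 28. In particular, the admissible theories span all of $\mathcal{R}$.}

\subsection{Unitarity analysis}
\label{sec:unitarity}

We use the tree-level criterion employed in Ref.~\cite{Casana}. The propagator is contracted with a conserved current, and a pole is a ghost if its residue has a negative imaginary part. Residues are taken in $p_0^2$ at fixed $\mathbf{p}$. Equation~(\ref{prop}) gives the saturated propagator
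\begin{equation}
\mathit{SP}=J^*\cdot\Delta J=-\frac{\mathrm{i}}{p^2}\,J^*\cdot(1-N)^{-1}J\,.
\end{equation}
At $\mathbf{p}=\mathbf{0}$ the current is spatial. Expanding it in orthonormal eigenvectors of $N(1,\mathbf{0})$, we find
\begin{equation}
\mathit{SP}=\mathrm{i}\,\frac{|\mathbf{J}|^2}{p_0^2}-\mathrm{i}\sum_{\lambda_A\neq0}\frac{|J_A|^2}{p_0^2-1/\lambda_A}\,.
\label{ghost}
\end{equation}
Each nonzero eigenvalue produces a ghost, whatever its sign. If no frame has such an eigenvalue, then $N=0$ throughout $V_+$ and $Q=NP$ vanishes identically. Maxwell's theory is thus the only member of $\mathcal{R}$ that is free of ghosts in every frame.

At the photon pole $p=q$, with $\Gamma(q)\neq0$, the part of $J$ along $q$ drops out:
\begin{equation}
\mathrm{Res}\,(\mathit{SP})=\mathrm{i}\,\mathbf{J}_\perp^\dagger(1-Z_q)^{-1}\mathbf{J}_\perp\,.
\label{photon}
\end{equation}
In an admissible theory $Z_q\geq0$, and $Z_q$ is proportional to the square of the energy. Unless $Z_q=0$ for all $q$, some photon polarization therefore becomes a ghost at high energy.

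To identify the exceptions, consider the anisotropic Podolsky Lagrangian
\begin{equation}
\mathcal{L}=-\frac14F_{\mu\nu}F^{\mu\nu}+\frac12K_{\alpha\beta}\,\partial_\mu F^{\mu\alpha}\partial_\nu F^{\nu\beta}\,,
\label{LK}
\end{equation}
with symmetric $K$. It has $Q=PKP$, and direct multiplication gives
\begin{equation}
PKP=-K[p]P+p^2\big(p^2K+K[p]g-p\otimes Kp-Kp\otimes p\big)\,.
\label{PKP}
\end{equation}
It thus lies in $\mathcal{R}$, with $L=-K$, $T_q=K[q]$, and $Z_q=0$.

Conversely, let a theory $(L,R)$ have $Z_q=0$ for all $q$. By Eq.~(\ref{PKP}), $Q+PLP=p^2R'(p)$, where $R'$ has $T'_q=T_q+L[q]=0$. The trace of $T'_q$ is the Ricci tensor of $R'$ evaluated on $q$, so the traceless Ricci tensor vanishes. The traceless part of $T'_q$ is the Weyl scalar $\Psi_0$ associated with $q$. A nonzero Weyl tensor has at most four principal null directions, so the Weyl part vanishes too. Hence $R'(p)=cP$ and $Q=P(cg-L)P$.

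\medskip\noindent\textbf{Result 4.} \emph{Every admissible theory other than Maxwell's has $r\geq1$ massive ghost polarizations at rest in every frame. The photon residue of an admissible theory is positive at all energies if and only if the theory has the form (\ref{LK}).}

\section{Model with anisotropic Podolsky and Lee-Wick terms}
\label{sec:model}

The generalized model of Ref.~\cite{Casana} is
\begin{equation}
\mathcal{L}=-\frac14F_{\mu\nu}F^{\mu\nu}
+\frac{\theta^2}{2}\partial_\alpha F^{\alpha\beta}\partial^\lambda F_{\lambda\beta}
+\eta_1^2D_{\beta\alpha}\partial_\sigma F^{\sigma\beta}\partial_\lambda F^{\lambda\alpha}
+\eta_2^2D^{\beta\alpha}\partial_\sigma F^{\sigma\lambda}\partial_\beta F_{\alpha\lambda}\,,
\label{LD}
\end{equation}
and the first model of that reference is the case $\eta_2=0$. We let $D$ be any symmetric tensor, and we allow $\theta^2$, $\gamma_1=2\eta_1^2$, and $\gamma_2=2\eta_2^2$ to have either sign. Here $Q=(\theta^2p^2+\gamma_2D[p])P+\gamma_1PDP$. By Eq.~(\ref{PKP}) the model lies in $\mathcal{R}$, with
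\begin{subequations}
\label{data}
\begin{gather}
N(p)=\theta^2p^2+\gamma_2D[p]+\gamma_1PD\,,\\
L[q]=(\gamma_2-\gamma_1)D[q]\,,\qquad T_q=\gamma_1D[q]\,,\qquad Z_q=\gamma_2D[q]\,.
\end{gather}
\end{subequations}
On $p^\perp$ we have $1-N=\Theta M\Theta$, where $M=(1-\theta^2p^2-\gamma_2D[p])g-\gamma_1p^2D$. The propagator for arbitrary $D$ is therefore
\begin{equation}
\Delta=-\frac{\mathrm{i}}{p^2}\left[M^{-1}-\frac{M^{-1}p\otimes M^{-1}p}{p\cdot M^{-1}p}\right]+\mathrm{i}\xi\,\frac{p\otimes p}{p^4}\,.
\end{equation}

\subsection{Dispersion relations and admissibility}

Let $d_0,\dots,d_3$ be the eigenvalues of $D^\mu{}_\nu$, counted with multiplicity, and define
\begin{equation}
m_{ab}=\theta^2+\gamma_2d_a+\gamma_1d_b\,,\qquad a\neq b\,.
\end{equation}
If $\gamma_1=\gamma_2=0$ or $D\propto g$, all $m_{ab}$ equal one number $m$, and $N=mp^2$. This is Podolsky's theory, which is admissible exactly for $m\geq0$. We exclude these cases in the following derivation.

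By Eqs.~(\ref{null}) and (\ref{data}), admissibility requires $\gamma_2D[q]\geq0$ and $(\gamma_2-\gamma_1)D[q]\geq0$. So $D[q]$ cannot change sign. The model is unchanged when $D$, $\gamma_1$, and $\gamma_2$ all change sign, so we may take
\begin{equation}
D[q]\geq0\,,\qquad\gamma_2\geq0\,,\qquad\gamma_2\geq\gamma_1\,.
\label{signs}
\end{equation}
A symmetric tensor obeying this null energy condition is of Hawking-Ellis type I or II \cite{HE}. That is, its eigenvalues are real, and in a suitable frame
\begin{equation}
D[p]=d_0p_0^2-\sum_{i=1}^3d_ip_i^2+f\,(p_0-p_3)^2\,,
\end{equation}
where either $f=0$, or $f>0$ and $d_3=d_0$.

In the second case, boosts along the third axis make $f$ arbitrarily small. Since $\mathcal{C}$ is closed and Lorentz invariant, an admissible theory remains admissible when $f$ is set to zero. For $f=0$ and a momentum $(\omega,k)$ along axis $i$, the three dispersion equations are
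\begin{equation}
m_{0j}\omega^2-m_{ij}k^2=1\quad(j\neq0,i)\,,\qquad m_{0i}\omega^2-m_{i0}k^2=1\,.
\end{equation}
They belong to the two transverse polarizations and the longitudinal one. An equation $A\omega^2-Bk^2=1$ has a solution with real $k$ and $\mathrm{Im}\,\omega>0$ whenever $A<0$ or $B<0$. All twelve numbers $m_{ab}$ must therefore be nonnegative.

Conversely, assume Eq.~(\ref{signs}) and $m_{ab}\geq0$. Add a small positive multiple of $p_0^2$ to $D[p]$, change $\gamma_1$ slightly if it vanishes, and then increase $\gamma_2$ and $\theta^2$ slightly. Arbitrarily small changes of this kind make all the inequalities strict, with $\gamma_1\neq0$. Because $\mathcal{C}$ is closed, it suffices to treat this strict case. Then $D[q]>0$ forces $f=0$, and conditions (i) and (ii) follow from Eq.~(\ref{data}).

We check (iii) at $\omega=0$. The eigenvalues of $-N(0,\mathbf{n})$ are
\begin{equation}
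\sum_in_i^2\,m_{i0}\,,\qquad\theta^2+\sum_id_i\big(\gamma_2n_i^2+\gamma_1e_i^2\big)\,,
\end{equation}
where $\mathbf{e}$ runs over two unit eigenvectors orthogonal to $\mathbf{n}$. The first is positive. For the second, the squared components of the orthonormal triad $\mathbf{n},\mathbf{e},\mathbf{n}\times\mathbf{e}$ form a doubly stochastic matrix. By Birkhoff's theorem this matrix is an average of permutation matrices. The second expression is thus an average of the $m_{ij}$ with $i\neq j$, and it is positive as well.

The strict case therefore lies in $\mathcal{U}$. An example is $D[p]=p_0^2$ with $\theta^2>0$ and $\gamma_2>\gamma_1>0$, which shows that $\mathcal{U}$ is nonempty. The following statement includes the Lorentz-invariant cases set aside above.

\medskip\noindent\textbf{Result 5.} \emph{The model (\ref{LD}) is admissible if and only if}
\begin{subequations}
\label{final}
\begin{align}
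\eta_2^2D[q]\geq0\quad\text{and}\quad(\eta_2^2-\eta_1^2)D[q]&\geq0\quad\text{for all null }q\,,\\
\theta^2+2\eta_2^2d_a+2\eta_1^2d_b&\geq0\quad\text{for all }a\neq b\,.
\end{align}
\end{subequations}
\emph{In particular, the theory (\ref{LK}) is admissible if and only if $K[q]\leq0$ for all null $q$ and all eigenvalues of $K^\mu{}_\nu$ are nonnegative.}

\subsection{Comparison with known sectors}

For the nonnegative couplings assumed in Ref.~\cite{Casana}, Result 5 gives the three regimes of Table~\ref{tab}. In particular, no Lorentz-violating background is admissible for $0<\eta_2^2<\eta_1^2$, however small it is.

\begin{table}[h]
\begin{tabular}{lll}
\toprule
Couplings&Null vectors&Eigenvalues\\
\colrule
$0=\eta_2^2<\eta_1^2$&$D[q]\leq0$&$\theta^2+2\eta_1^2d_{(1)}\geq0$\\
$0<\eta_2^2<\eta_1^2$&$D[q]=0$, so $D=d\,g$\qquad{}&$\theta^2+2(\eta_1^2+\eta_2^2)d\geq0$\\
$0\leq\eta_1^2\leq\eta_2^2$, $\eta_2^2>0$\qquad{}&$D[q]\geq0$&$\theta^2+2\eta_2^2d_{(1)}+2\eta_1^2d_{(2)}\geq0$\\
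\botrule
\end{tabular}
\caption{Necessary and sufficient conditions for admissibility of the model (\ref{LD}). The two smallest eigenvalues of $D^\mu{}_\nu$ are $d_{(1)}\leq d_{(2)}$.}
\label{tab}
\end{table}

Two results of Ref.~\cite{Casana} provide checks. For $\eta_2=0$ and the traceless isotropic background $D[p]=d\,(p^2-4p_0^2)$, the first row gives $0\leq d\leq\theta^2/(6\eta_1^2)$, the interval found there. For $D[p]=d\,p_0^2$ with $d>0$, the table requires $\eta_2^2\geq\eta_1^2$, in agreement with the front velocities computed there.

For a background built from two nonzero vectors, $D[q]=(B\cdot q)(C\cdot q)$. If $B$ is spacelike, $B\cdot q$ changes sign across a circle of null directions. The product has a fixed sign only if $C\cdot q$ vanishes on that circle, which means $C\propto B$. The vectors must therefore be proportional or both nonspacelike. This excludes the orthogonal spacelike sector and the parity-odd sector for all values of $\theta$, whenever $D$ appears in the Lagrangian.

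The unitarity question of Ref.~\cite{Casana} is answered by Eq.~(\ref{ghost}), which holds for every $\theta$ and $D$, whether admissible or not. Whenever the model differs from Maxwell's theory, it has a ghost. For $\theta=\eta_2=0$ and parallel spatial vectors, a residue of the opposite sign was reported in Ref.~\cite{Casana}. That residue was taken with respect to the denominator of the propagator, which in this sector decreases with $p_0^2$. Including the derivative of the denominator reverses the sign. Finally, by Eq.~(\ref{photon}), both photon polarizations have the weight $1/(1-2\eta_2^2D[q])$. In every Lorentz-violating case of the third row of Table~\ref{tab}, it becomes negative at high energy in directions with $D[q]>0$.

\section{Connection to the nonminimal SME}

Up to terms that do not contribute to the action, Eq.~(\ref{Lred}) corresponds to the SME operator
\begin{equation}
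(\hat k_F)^{\kappa\lambda\mu\nu}=\frac12\big(g^{\kappa\mu}g^{\lambda\nu}-g^{\kappa\nu}g^{\lambda\mu}\big)L^{\alpha\beta}\partial_\alpha\partial_\beta+\frac12R^{\kappa\lambda\mu\nu}\square\,.
\end{equation}
Its 29 coefficients consist of the Podolsky scalar, two traceless symmetric tensors with nine components each, and a Weyl tensor with ten. The model (\ref{LD}) has the two symmetric tensors proportional to each other and no Weyl part. Since $\mathcal{U}$ is open, admissibility requires neither restriction. For instance, any sufficiently small Weyl tensor can be added to the isotropic example given before Result 5.

The matrix $Q_\perp(q)$ controls vacuum dispersion and birefringence at leading order. The first condition in Eq.~(\ref{onshell}) thus says that admissible theories are vacuum orthogonal in the terminology of Ref.~\cite{KM}. It excludes, as exact theories, all dimension-6 models with a leading-order shift of the photon frequency, such as that of Ref.~\cite{Cordeiro}.

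Vacuum orthogonality is not sufficient, however. For a constant vector $\mathbf{b}\neq\mathbf{0}$, the operator $(\nabla\cdot\mathbf{E})\,\partial_t(\mathbf{b}\cdot\mathbf{E})$ has $Q_\perp=0$ but $w\propto k\omega^2\mathbf{b}_\perp$. It affects vacuum propagation only at second order and is nevertheless inadmissible.

\section{Conclusion and remarks}

Among the 126 \textit{CPT}-even dimension-6 coefficients of the photon sector, causality and stability allow exactly 29 independent combinations. In all allowed theories the photon stays exactly on the light cone. They include an open subset of the 29-dimensional space, described by conditions (i)--(iii), in which signals propagate causally at all momenta without a cutoff. A positive photon residue at all energies singles out the anisotropic Podolsky theories, whose allowed backgrounds are given in Result 5. No choice of background removes the massive ghost.

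These statements concern the exact Lagrangian (\ref{Lgen}), with the limiting speed fixed by the Maxwell term. They do not rule out the other coefficients in an effective theory whose underlying causal cone is wider. We have also not listed the lower-dimensional part of the admissible set explicitly, except within the model (\ref{LD}). Any given theory in that part is decided by Result 2.

Whether the Lee-Wick prescription \cite{LeeWick} restores unitarity after coupling to matter remains open. The admissible theories of the form (\ref{LK}) are the natural candidates, since they are the only ones in which negative residues are confined to massive modes.

\end{document}
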